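\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

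\title[The density of interacting relativistic atoms]{Sharp bounds and uniform asymptotics\\ for the density of relativistic atoms:\\ Interacting case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the pointwise bounds of Frank and Merz for relativistic Bohr atoms survive the repulsion between the electrons. This holds for Chandrasekhar atoms and for heavy Dirac atoms in the Furry picture, critical couplings included. For Dirac atoms and ions we prove that the ground state density, divided by the Bohr density, is asymptotic to the power $3/2$ of the Thomas--Fermi screening function, uniformly on $\R^3$. This contains pointwise forms of both the strong Scott conjecture and the Thomas--Fermi limit.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Chandrasekhar atoms}

Frank and Merz \cite{FM} recently found sharp upper bounds for the density of a relativistic atom whose electrons do not interact. That density matters because it approximates the density of a true atom near the nucleus. In this paper we study the true density itself, point by point.

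We measure lengths in Compton wavelengths and consider
\begin{equation}\label{eq:H}
H_N:=\sum_{j=1}^N h_j+g\sum_{1\le i<j\le N}|x_i-x_j|^{-1}\quad\text{in}\ \bigwedge^N\gh ,
\end{equation}
defined as a form sum. Here $h$ is a one-particle operator in a space $\gh\subset L^2(\R^3:\C^q)$ and $g\ge0$ is the fine structure constant. Let $E_N:=\inf\spec H_N$ and $E_0:=0$. By a \emph{bound state} we mean a normalized eigenfunction $\Psi$ of $H_N$ with eigenvalue $E\le\min\{E_0,\dots,E_{N-1}\}$. Since $E_N$ is nonincreasing in $N$, ground states are bound states. We write $\rho_\Psi$ for the one-particle density, so that $\int\rho_\Psi=N$. Pointwise statements are meant almost everywhere.

In Chandrasekhar's model, $\gh=L^2(\R^3:\C^q)$ and
$$
h=C_\kappa:=\sqrt{1-\Delta}-1-\kappa|x|^{-1},\qquad 0<\kappa\le2/\pi .
$$

\begin{theorem}\label{main1}
Let $0<\kappa\le2/\pi$ and let $\eta_\kappa\in(0,1]$ solve $(1-\eta_\kappa)\tan\frac{\pi\eta_\kappa}2=\kappa$. There is an $A_{\kappa,q}<\infty$ such that, for all $N\ge1$ and $g\ge0$, every bound state satisfies
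$$
\rho_\Psi(x)\le A_{\kappa,q}\Big(|x|^{-2\eta_\kappa}\one(|x|\le1)+|x|^{-\frac32}\one(|x|>1)\Big).
$$
\end{theorem}

\subsection{Dirac atoms}

Most of our work concerns the Furry picture. Let
$$
D_\nu:=-i\bm\alpha\cdot\nabla+\beta-\nu|x|^{-1}\quad\text{in}\ L^2(\R^3:\C^4),\qquad 0<\nu\le1,
$$
be the distinguished selfadjoint Dirac--Coulomb operator; see \cite{ELS}. In \eqref{eq:H} we take
$$
\Lambda:=\one_{[0,\infty)}(D_\nu),\qquad \gh:=\Lambda L^2(\R^3:\C^4),\qquad h:=(D_\nu-1)|_\gh .
$$
The nuclear charge is $Z:=\nu/g$.

\begin{theorem}\label{main2}
Let $0<\nu\le1$ and $\Sigma_\nu:=1-\sqrt{1-\nu^2}$. There are $\epsilon_\nu>0$ and $A_\nu<\infty$ such that, if $g^2N\le\epsilon_\nu$, every bound state satisfies
$$
\rho_\Psi(x)\le A_\nu\Big(|x|^{-2\Sigma_\nu}\one(|x|\le1)+|x|^{-\frac32}\one(|x|>1)\Big).
$$
\end{theorem}

\begin{remark}
(a) Taking $g=0$ and $N\to\infty$ in these two theorems, one recovers the two main theorems of \cite{FM}. In particular, the Bohr density
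$$
\rho^H(x):=\Tr_{\C^4}\one_{[0,1)}(D_\nu)(x,x)
$$
obeys the bound of Theorem \ref{main2}.\\
(b) The hypothesis reads $N\le\epsilon_\nu\nu^{-2}Z^2$. For large $Z$ it covers neutral atoms, positive ions, and negative ions far beyond those expected to exist. We have not computed $\epsilon_\nu$, so we make no claim about the value $g=1/137$.
\end{remark}

Our principal result gives the asymptotics of $\rho_\Psi$ on all length scales at once. We recall Thomas--Fermi theory \cite{LS}. Let $c_*:=2^{3/2}/(3\pi^2)$. For $\lambda\in(0,1]$ there are a unique $\mu_\lambda\le0$ and a unique $\varrho_\lambda\in L^1\cap L^{5/3}$ with $\int\varrho_\lambda=\lambda$ and
\begin{equation}\label{eq:TF}
\varrho_\lambda=c_*(\Phi_\lambda+\mu_\lambda)_+^{3/2},\qquad \Phi_\lambda:=\nu\big(|y|^{-1}-\varrho_\lambda*|y|^{-1}\big).
\end{equation}
The map $\lambda\mapsto\mu_\lambda$ is an increasing bijection onto $(-\infty,0]$. The \emph{screening function}
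$$
S_\lambda(y):=\nu^{-1}|y|\,(\Phi_\lambda(y)+\mu_\lambda)_+
$$
is continuous, equals $1$ at the origin and vanishes at infinity.

\begin{theorem}\label{main3}
Fix $0<\nu\le1$ and $0<\lambda\le1$. Let $Z\to\infty$ with $g=\nu/Z$, $N\le Z$ and $N/Z\to\lambda$. Then $H_N$ has a ground state for large $Z$, and for any choice of ground states
\begin{equation}\label{eq:main3}
\lim_{Z\to\infty}\ \Big\|\frac{\rho_\Psi}{\rho^H}-S_\lambda(Z^{-2/3}\,\cdot\,)^{3/2}\Big\|_{L^\infty(\R^3)}=0 .
\end{equation}
Moreover, the one-particle density matrix converges weakly to $\one_{[0,1)}(D_\nu)$, and $Z^{2/3}(E_N-E_{N-1})\to\mu_\lambda$.
\end{theorem}

\begin{remark}
(a) In atomic units, $|x|\sim1$ is the Scott scale $Z^{-1}$ and $|x|\sim Z^{2/3}$ is the Thomas--Fermi scale $Z^{-1/3}$. By \eqref{eq:main3}, $\rho_\Psi/\rho^H\to1$ uniformly in $|x|\le o(Z^{2/3})$, all the way into the singularity at the nucleus. Also, $\int\rho_\Psi f\to\int\rho^Hf$ for every $f$ with $\int\rho^H|f|<\infty$.\\
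(b) The proof shows that $|x|^{3/2}\rho^H(x)\to c_*\nu^{3/2}$ at infinity. Hence $Z\rho_\Psi(Z^{2/3}y)\to\varrho_\lambda(y)$ uniformly away from $y=0$. For neutral atoms, Theorem \ref{main2} is sharp on $|x|\le RZ^{2/3}$ for every fixed $R$.\\
(c) We obtain no rate of convergence. For $|x|\gg Z^{2/3}$ the theorem says only that $\rho_\Psi=o(\rho^H)$.
\end{remark}

\subsection{Background: the strong Scott conjecture}

Lieb and Simon \cite{LS} proved that the density of a heavy nonrelativistic atom converges weakly to the Thomas--Fermi density. Lieb \cite{L1} conjectured that on the scale $Z^{-1}$ it converges to the Bohr density, which was analyzed in \cite{HL}. This strong Scott conjecture was proved by Iantchenko, Lieb and Siedentop \cite{ILS}; see \cite{Ia} for intermediate scales. Nonrelativistic pointwise upper bounds are due to Siedentop \cite{Si}, at the nucleus, and to Ivrii \cite{Iv1}. They have the correct order on the scale $Z^{-1}$ only.

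For Chandrasekhar atoms with $\kappa<2/\pi$ the conjecture was proved by Frank, Merz, Siedentop and Simon \cite{FMSS}, and Ivrii \cite{Iv2} obtained estimates in integral norms. The result closest to Theorem \ref{main3} is that of Merz and Siedentop \cite{MS2}. They treat neutral Furry atoms with $\nu<1$ and prove convergence on the scale $Z^{-1}$ against radial test functions. Weak convergence on the Thomas--Fermi scale is discussed in \cite{MS1}. See \cite{FMS} for a review.

These proofs of the conjecture differentiate the ground state energy with respect to a perturbation. They therefore need the Scott correction to the energy, which for Furry atoms with $\nu<1$ is due to \cite{HS}. Our proof uses no energy asymptotics. We read the eigenvalue equation as an equation for one electron, with values in the Hilbert space of the others. This point of view goes back to the Schr\"odinger inequality of the Hoffmann-Ostenhofs \cite{HO}. In the Dirac case there is no maximum principle, and $\Lambda$ makes the repulsion nonlocal. We use instead that the repulsion felt at a given point is small relative to the excitation energy of the other electrons plus one. The local limits are then identified by adding and removing one electron, as in the classical characterization of the ground state of a free Fermi gas \cite{BR}.

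\subsection*{Structure of this paper}
In Section \ref{s:large} we derive large-distance bounds from a weighted inequality and prove Theorem \ref{main1}. Theorems \ref{main2} and \ref{main3} are proved in Sections \ref{s:dirac} and \ref{s:asymp}, respectively.

\section{Large-distance bounds and Chandrasekhar atoms}\label{s:large}

We write $\jp x=(1+|x|^2)^{1/2}$. The constants in $\lesssim$ and $\sim$ do not depend on $N$, $g$ or $\Psi$. We put $w(x):=(1\wedge|x|)^{-\Sigma}$, where $\Sigma$ is $\eta_\kappa$ or $\Sigma_\nu$. In the Chandrasekhar case, $\nu$ stands for $\kappa$.

\subsection{A weighted inequality}

Let $\Psi$ be a bound state, $\cK:=\bigwedge^{N-1}\gh$ and
$$
u(x):=\sqrt N\,\Psi(x,\cdot)\in\C^q\otimes\cK,\qquad \rho(x):=\rho_\Psi(x)=|u(x)|^2 .
$$
On $\cK$ let $K:=H_{N-1}-E\ge0$, and let $W(x)\ge0$ be the form of $g\sum_{j\ge2}|x-x_j|^{-1}$. The form \eqref{eq:H} is invariant under permutations. Hence
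\begin{equation}\label{eq:eq}
\jp{u',(h+K+W)u}=0
\end{equation}
for all $u'\in\gh\otimes\cK$ in the form domain, antisymmetric or not. The one-particle density matrix $\gamma$ satisfies $0\le\gamma\le1$. So for one-particle operators $A$,
\begin{equation}\label{eq:pauli}
\|Au\|^2=\Tr A\gamma A^*\le\|A\|_{\rm HS}^2 .
\end{equation}

A weight $\omega>0$ is \emph{temperate} if $\omega(x)\le C_0\jp{x-y}^{n_0}\omega(y)$. All weights below satisfy this with absolute constants $C_0,n_0$. A bounded temperate $\phi\in C^2$ is \emph{$\delta$-admissible} if $|\nabla\phi|+|\nabla^2\phi|\le\delta\phi$. We set
$$
\cE_\phi(f):=\iint_{|x-y|\le1}\phi(x)|f(x)-f(y)|^2\,dx\,dy .
$$
Note that $\cE_1(f)\sim\int(1\wedge|p|^2)|\hat f(p)|^2\,dp$.

The operator $T:=\sqrt{1-\Delta}-1$ has the form $Tf(x)=\mathrm{p.v.}\int j(x-y)(f(x)-f(y))\,dy$. Here $j>0$ is radial, comparable to $|z|^{-4}$ for $|z|\le1$, and exponentially decaying \cite[Theorem 7.12]{LL}. By Taylor's formula,
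\begin{equation}\label{eq:Tphi}
|T\phi|\lesssim\omega\qquad\text{if}\ |\nabla^2\phi|\le\omega\ \text{and $\omega$ is temperate}.
\end{equation}

\begin{proposition}\label{key}
In either model (with $g^2N\le1$ for Dirac atoms) there are $c,C,\delta_0>0$ such that for all $\delta\le\delta_0$ and all $\delta$-admissible $\phi$,
\begin{equation}\label{eq:key}
c\,\cE_\phi(u)+(1-C\delta)\int\phi\,\jp{u,(K+W)u}+\frac12\int\rho\,T\phi\le\int V_\delta\,\phi\rho ,
\end{equation}
where $V_\delta:=(\nu+C\delta)\jp x^{-1}+C\jp x^{-2}$ and $C\delta_0\le\frac12$. Moreover,
\begin{equation}\label{eq:unit}
\sup_x\int_{B(x,1)}\rho\le C .
\end{equation}
\end{proposition}

We fix a smooth, radial, nonincreasing function $\Theta$ with $\Theta(z)=1$ for $|z|\le1$ and $\Theta(z)=|z|^{-10}$ for $|z|\ge2$. Given $x_0$, we put $\Theta_r(x):=\Theta((x-x_0)/r)$ for $r\ge1$. This weight is $O(1/r)$-admissible.

\begin{proof}[Proof of Proposition \ref{key} for Chandrasekhar atoms]
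We first show the one-particle inequality
\begin{equation}\label{eq:onebody}
\re\jp{\phi\psi,h\psi}\ge c\,\cE_\phi(\psi)+\int\big(\tfrac12T\phi-V_\delta\phi\big)|\psi|^2 .
\end{equation}
We may assume $\psi\in C_c^\infty$. Let $\mathcal R:=\int\jp x^{-2}\phi|\psi|^2$. Take a smooth $0\le\zeta\le1$ with $\zeta=1$ on $B(0,2)$ and $\zeta=0$ outside $B(0,3)$. Split $\phi=\chi_0^2+\phi_1$ with $\chi_0:=\zeta\phi^{1/2}$. For $f\in H^1$,
$$
2\re\jp{\phi_1f,Tf}=\int|f|^2T\phi_1+\iint\phi_1(x)j(x-y)|f(x)-f(y)|^2\,dx\,dy .
$$
If $|f|\le|\psi|$ and $f=\psi$ outside $B(0,2)$, this and \eqref{eq:Tphi} give
\begin{equation}\label{eq:outer}
\re\jp{\phi_1f,Tf}\ge\frac12\int|\psi|^2T\phi+c\,\cE_\phi(\psi)-C\mathcal R .
\end{equation}
Next, if $|\nabla\chi|\le\omega$ with $\omega$ temperate, then
\begin{equation}\label{eq:ims}
\begin{split}
&\big|\re\jp{\chi^2\psi,h\psi}-\jp{\chi\psi,h\chi\psi}\big|\\
&\qquad\le\iint j(x-y)(\chi(x)-\chi(y))^2|\psi(x)|^2\,dx\,dy\lesssim\|\omega\psi\|^2 .
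\end{split}
\end{equation}
Since $h\ge-1$, we get $\re\jp{\chi_0^2\psi,h\psi}\ge-C\mathcal R$. Together with \eqref{eq:outer} for $f=\psi$, this proves \eqref{eq:onebody}. Now \eqref{eq:eq} with $u'=\phi u$ gives \eqref{eq:key}.

For \eqref{eq:unit} we use the heat kernel bound from \cite[Section 2]{FM}, which rests on \cite{BGJP}:
\begin{equation}\label{eq:heat}
0\le e^{-C_\kappa}(x,y)\lesssim w(x)w(y)\jp{x-y}^{-4}.
\end{equation}
Let $\chi^2=\Theta_1$. By \eqref{eq:eq} and \eqref{eq:ims}, $\jp{\chi u,(h+1)\chi u}\le C\|\chi u\|^2$. By \eqref{eq:pauli},
$$
\|\chi u\|^2\le\|\one(h+1\le2C)\chi\|_{\rm HS}^2+\tfrac12\|\chi u\|^2 .
$$
The Hilbert--Schmidt norm is bounded uniformly in $x_0$ by \eqref{eq:heat}.
\end{proof}

\subsection{Averages over unit balls}

The next result holds in both models. The length $\ell$ in it is the local de Broglie wavelength.

\begin{proposition}\label{large}
Let $\ell:=(1\vee|x_0|)^{1/2}$ and $M(x_0):=(\int\Theta_1\rho)^{1/2}$. Then
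\begin{gather}
\int\Theta_\ell\rho\lesssim1,\qquad \cE_{\Theta_\ell}(u)+\int\Theta_\ell\jp{u,(K+W)u}\lesssim\ell^{-2},\label{eq:cell}\\
M(x_0)^2\lesssim\ell^{-3}\Big(\int\Theta_\ell\rho+\ell^{-2}\Big)\lesssim\jp{x_0}^{-3/2}.\label{eq:mean}
\end{gather}
\end{proposition}

\begin{proof}
For bounded $\ell$ this follows from Proposition \ref{key}. So let $\ell$ be large.

\emph{Step 1.} Let $\chi^2=\Theta_r$ and $1\le A\le r$. Then
\begin{equation}\label{eq:fermi}
\begin{split}
\cE_1(\chi u)&\lesssim\cE_{\Theta_r}(u)+r^{-2}\|\chi u\|^2,\\
\|\chi u\|^2&\lesssim A^3+(r/A)^2\,\cE_1(\chi u).
\end{split}
\end{equation}
For the second bound, apply \eqref{eq:pauli} to $\one(|p|\le A/r)\chi$.

By \eqref{eq:unit}, the integral of $\Theta_\ell\rho$ over $|x|\le|x_0|/2$ is $O(\ell^{-4})$. Outside this ball, $V_\delta\lesssim\ell^{-2}$. So \eqref{eq:key} and \eqref{eq:Tphi} give
$$
\cE_{\Theta_\ell}(u)+\int\Theta_\ell\jp{u,(K+W)u}\lesssim\ell^{-2}\int\Theta_\ell\rho+\ell^{-4}.
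$$
Using \eqref{eq:fermi} with $r=\ell$ and a large fixed $A$, we obtain \eqref{eq:cell}.

\emph{Step 2.} Write $y=x-x_0$ and take $\phi=\sigma\Theta_\ell$ with
$$
\sigma:=(R^2+|y|^2)^{-1/2}+\ell^{-1/2}(R^2+|y|^2)^{-1/4}.
$$
We fix $R$ so large that $\phi$ is $\delta_0$-admissible. We have $-\Delta\sigma\gtrsim\jp y^{-5}+\ell^{-1/2}\jp y^{-5/2}$. Since $j$ is radial and positive, taking spherical means gives the same lower bound for $T\sigma$.

For $|y|\le\ell$ we have $T\phi\ge T\sigma$, because $\phi\le\sigma$ with equality at such points. There we also have $\phi\lesssim\jp y^{-1}$, and so
$$
\tfrac12T\phi-V_\delta\phi\ge c\jp y^{-5}+c\ell^{-1/2}\jp y^{-5/2}-C\ell^{-2}\jp y^{-1}\ge c\jp y^{-5}-C'\ell^{-3}.
$$
For $|y|>\ell$ we have $\phi\lesssim\ell^{-1}\Theta_\ell$ and $|T\phi|+\Theta_1\lesssim\ell^{-3}\Theta_\ell$. We insert these bounds into \eqref{eq:key} and treat $|x|\le|x_0|/2$ as in Step 1. This yields \eqref{eq:mean}.
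\end{proof}

\subsection{Proof of Theorem \ref{main1}}

By \eqref{eq:eq}, $u$ is in the kernel of the form sum of $C_\kappa$ and $K+W$. The semigroup of $C_\kappa$ has a nonnegative scalar kernel. That of $K+W$ acts for each $x$ as a contraction on $\C^q\otimes\cK$. The Trotter product formula for form sums \cite{Ka} therefore gives $|u|\le e^{-C_\kappa}|u|$. Now use \eqref{eq:heat}, the Schwarz inequality on unit cubes, and \eqref{eq:mean}:
$$
|u(x)|\lesssim w(x)\sum_{z\in\mathbb Z^3}\jp{x-z}^{-4}\jp z^{-3/4}\lesssim w(x)\jp x^{-3/4}.
$$
This is the assertion.\qed

\section{Upper bounds for Dirac atoms}\label{s:dirac}

We write $D=D_\nu$ and $\sD:=1+|D|$, and $D_0$ is the free Dirac operator. We use the following standard facts; see \cite{ELS} and \cite[Section 4]{FM}. The spectrum of $D$ omits $(-1,0)$. By Sommerfeld's formula, the $j$-th eigenvalue of $h$ is at least $-Cj^{-2/3}$. The domain of $D$ contains $H^1$, and its elements are in $H^1$ away from the origin.

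Bounded Lipschitz functions $\chi$ preserve $\dom D$, with $[D,\chi]=-i\bm\alpha\cdot\nabla\chi$. This is clear if $\chi$ is constant near the origin, and follows in general by approximation. In particular, $e^{isD}$ has propagation speed one.

We fix a smooth function $\vartheta$ that vanishes on $(-\infty,-\frac14]$ and equals one on $[-\frac18,\infty)$. Then $\Lambda=\vartheta(D)$.

\subsection{One-particle bounds}

The following lemma replaces \eqref{eq:heat}.

\begin{lemma}\label{spectral}
For $t\ge1$ we have $\Tr_{\C^4}\one_{[-t,t]}(D)(x,x)\lesssim t^3w(tx)^2$.
\end{lemma}

\begin{proof}
By scaling we may take $t=1$, provided we replace $\beta$ by $m\beta$ and argue uniformly in $m\in(0,1]$. Call the left side $e(|x|)$. If $\psi$ is in the range of the projection, then $D\psi$ and $D^2\psi$ have norm at most $\|\psi\|$. So interior elliptic regularity gives $e(r)\lesssim1$ for $r\ge r_0:=1/16$.

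In the partial wave $k\in\mathbb Z\setminus\{0\}$, the eigenvalue equation is
\begin{equation}\label{eq:radial}
f'=(r^{-1}A+B)f,\qquad A=\begin{pmatrix}k&\nu\\-\nu&-k\end{pmatrix},\quad B=\begin{pmatrix}0&m+E\\m-E&0\end{pmatrix}.
\end{equation}
We have $A^2=s_k^2$ with $s_k:=\sqrt{k^2-\nu^2}$. The solution selected at the origin by the distinguished extension is $f_k(r,E)=r^{s_k}\sum_{n\ge0}v_nr^n$, where
$$
Av_0=s_kv_0,\qquad |v_0|=1,\qquad (s_k+n-A)v_n=Bv_{n-1}.
$$
Now $(s_k+n-A)^{-1}=(s_k+n+A)/(n(n+2s_k))$ has norm at most $3/n$. So $f_k$ is entire in $E$, and $|v_n|\le6^n/n!$ for $|E|\le1$. It follows that
$$
\tfrac12r^{s_k}\le|f_k(r,E)|\le\tfrac32r^{s_k}\qquad\text{for}\ r\le r_0,\ |E|\le1 .
$$
A real entire solution that satisfies the boundary condition at the origin diagonalizes the radial operator, with a scalar spectral measure \cite{BEKT}. Hence there are nonnegative measures $\tau_k$ with
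$$
e(r)=r^{-2}\sum_k\int_{[-1,1]}|f_k(r,E)|^2\,d\tau_k(E).
$$
For $r\le r_0$ we conclude that $e(r)\le9(r/r_0)^{2s_1-2}e(r_0)$, and $s_1-1=-\Sigma$.
\end{proof}

Below, sums over $t$ run through $1,2,4,\dots$, and $d:=|x-y|$. The letter $n$ denotes an exponent that can be taken arbitrarily large. Let
\begin{align*}
p_t(x,y)&:=t^3w(tx)w(ty)\jp{td}^{-n},\\
b(x,y)&:=d^{-3}\jp d^{-n}w(x/d)w(y/d).
\end{align*}
We call $F$ a \emph{symbol of order $a$} if $|F^{(i)}(E)|\lesssim_i\jp E^{a-i}$ for all $i$. We decompose it smoothly as $F=\sum_tF_t$, with $F_t$ supported in $\jp E\sim t$. The proof of the next lemma follows the wave equation method of \cite{CGT}.

\begin{lemma}\label{kernel}
{\rm(a)} If $F$ has order $a>-1$, then $|F_t(D)(x,y)|\lesssim t^ap_t(x,y)$. For $x\ne y$ we have $|F(D)(x,y)|\lesssim d^{-a}b(x,y)$.

{\rm(b)} Let $Q(E):=(1-\vartheta(E))|E|^{1/2}$ and let $\chi$ be bounded and Lipschitz. Let $D'=D$, or let $D'=D_0$ and assume that $\chi$ vanishes near the origin. If $\omega,\omega_1$ are temperate and $|D'\chi-\chi D|\le\omega_1$, then
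$$
\|\omega\,Q(D')\chi\psi\|\lesssim\|\omega\omega_1\psi\|\qquad\text{for}\ \psi\in\gh .
$$
\end{lemma}

\begin{proof}
(a) Lemma \ref{spectral} implies that $\psi\mapsto((1+D^2/t^2)^{-1}\psi)(x)$ has norm $\lesssim t^{3/2}w(tx)$. This proves the first bound for $td\le1$. For $td>1$, cut off $\hat F_t$ smoothly to $[-d/2,d/2]$. By finite propagation speed, this part contributes nothing to the kernel at $(x,y)$. The remaining part of $F_t(E)$ is $\lesssim t^a(td)^{-n}(1+E^2/t^2)^{-2}$, and the first bound follows. To sum over $t$, use that $tw(tx)$ is nondecreasing in $t$ and $w(tx)$ is nonincreasing.

(b) By finite propagation speed, $e^{isD}$ and $e^{isD_0}$ grow at most polynomially in $s$ on $L^2$ with a temperate weight. So Duhamel's formula gives
$$
\|\omega(e^{isD'}\chi-\chi e^{isD})\psi\|\lesssim|s|\jp s^C\|\omega\omega_1\psi\| .
$$
Since $Q(D)\psi=0$ and $\int|s|\jp s^C|\hat Q_t(s)|\,ds\lesssim t^{-1/2}$, the claim follows.
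\end{proof}

\begin{lemma}\label{onebodyD}
Inequality \eqref{eq:onebody} holds for all $\psi$ in the form domain of $h$.
\end{lemma}

\begin{proof}
We may assume $\psi\in\dom h$. We use $\zeta,\chi_0,\phi_1$ and $\mathcal R$ as in Section \ref{s:large}. Since $D=|D|-2Q(D)^2$, for real $\chi$ we have
\begin{equation}\label{eq:imsD}
\re\jp{\chi^2\psi,h\psi}=\jp{\chi\psi,(|D|-1)\chi\psi}-2\|Q(D)\chi\psi\|^2 .
\end{equation}
By Lemma \ref{kernel}(b), this is at least $-C\mathcal R$ for $\chi=\chi_0$.

Let $f(x):=(1-\zeta(2x))\psi(x)$. Then $f\in H^1$ and
\begin{align*}
\re\jp{\phi_1\psi,h\psi}&=\re\jp{\phi_1f,Tf}-\nu\int|x|^{-1}\phi_1|\psi|^2\\
&\quad-2\re\jp{Q(D_0)\phi_1\psi,Q(D_0)f}.
\end{align*}
The first term is bounded below by \eqref{eq:outer}. In the last term we apply Lemma \ref{kernel}(b) to the two factors, with $\omega_1=C(\delta+\jp x^{-1})\phi$ and $\omega_1=C\jp x^{-1}$, respectively, and with reciprocal weights $\omega$. This bounds it by $C\int(\delta+\jp x^{-1})\jp x^{-1}\phi|\psi|^2$.
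\end{proof}

For $\nu=1$ the form of $|x|^{-1}$ is not bounded by $\sD$. The following substitute will suffice.

\begin{lemma}\label{hardy}
Uniformly in $x$ and $r$, we have $\|\one_{B(x,r)}\sD^{-1/2}\|\lesssim r^{1/4}$. As forms in the variable $y$,
$$
|y|^{-1/4}\lesssim\sD^{1/4},\qquad |x-y|^{-1}\lesssim\sD+|x|^{-1/4}\sD^{3/4}.
$$
\end{lemma}

\begin{proof}
Let $\pi_{r,t}:=\|\one_{B(x,r)}\one(t\le\sD<2t)\|\le1$. For $rt\le1$, Lemma \ref{spectral} and $\Sigma\le1$ give
$$
\pi_{r,t}^2\lesssim(rt)^3+rt\Big(\frac r{r+|x|}\Big)^2\lesssim rt .
$$
Thus $\sum_tt^{-1/2}\pi_{r,t}\lesssim r^{1/4}$. With $\theta:=\min\{rt,1/(rt)\}^{1/4}$ we also have, for all $r$ and $t$,
$$
r^{-1/4}\pi_{r,t}^2\lesssim\theta\,t^{1/4},\qquad r^{-1}\pi_{r,t}^2\lesssim\theta\,\big(t+|x|^{-1/4}t^{3/4}\big).
$$
The form bounds follow by Schur's test in the dyadic variables $r$ and $t$.
\end{proof}

In particular, $|x_1-x_2|^{-1}\lesssim\sD_1+\sD_2$. So $H_N$ has the form domain of $\sum_jh_j$.

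\subsection{The repulsion}

We introduce the commuting operators
$$
\sK:=K+1,\qquad \cB(x):=\sK^{1/2}+|x|^{-1/8}\sK^{3/8}.
$$
By Lemma \ref{hardy},
\begin{equation}\label{eq:Bbound}
\|\cB\,(\sD+\sK)^{-1/2}\|\lesssim1 .
\end{equation}

\begin{lemma}\label{repulsion}
We have $W(x)\lesssim gN^{1/2}\cB(x)^2$ for $x\ne0$, and $W(x)\lesssim gN^{1/3}\sK$ for $|x|\ge1$.
\end{lemma}

\begin{proof}
Write $\dG(A)$ for the form of $\sum_jA_j$ on $\cK$, and let $\mathcal T:=\dG(h_+)$. The eigenvalue bound gives $\dG(h_-)\lesssim N^{1/3}$. Since $E\le0$ and the interaction is nonnegative,
\begin{equation}\label{eq:calT}
\mathcal T\le K+CN^{1/3}\lesssim N^{1/3}\sK .
\end{equation}
We use repeatedly that $A\le2\Pi A\Pi+2\Pi^\perp A\Pi^\perp$ and $\dG(\Pi A\Pi)\le\Tr\Pi A\Pi$, for $A\ge0$ and any projection $\Pi$.

\emph{Short distances.} Take $\Pi=\one(h\le1)$. Lemmas \ref{spectral} and \ref{hardy} give
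$$
\dG\Big(\frac{\one_{B(x,1)}}{|\cdot-x|}\Big)\lesssim1+\mathcal T+|x|^{-1/4}\big(1+\dG(h^{3/4}\Pi^\perp)\big).
$$
The operator $\dG(h^{3/4}\Pi^\perp)$ is at most $\mathcal T$. By H\"older's inequality it is also at most $N^{1/4}\mathcal T^{3/4}$, which is $\lesssim N^{1/2}\sK^{3/4}$ by \eqref{eq:calT} and operator monotonicity. The same choice of $\Pi$ gives $\dG(\one_{B(0,R)})\le C_R+2\mathcal T$.

\emph{Long distances.} Take $\Pi=\one(|p|\le1)$ and let $T_1:=1\wedge p^2$. The lowest $N$ eigenvalues of $R^{-1}p^2-|\cdot-x|^{-1}$ sum to at least $-CRN^{1/3}$. Hence
\begin{equation}\label{eq:long}
\dG\Big(\frac{1-\one_{B(x,R)}}{|\cdot-x|}\Big)\le\frac2R\,\dG(T_1)+CRN^{1/3}.
\end{equation}
Lemma \ref{onebodyD} with $\phi=1$ gives $\dG(T_1)\lesssim\mathcal T+\dG(\jp\cdot^{-1})$. Using \eqref{eq:long} with $x=0$ and a large fixed $R$, we find $\dG(T_1)\lesssim\mathcal T+N^{1/3}$. It remains to use \eqref{eq:long} with $R=1$, and \eqref{eq:calT}.
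\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for Dirac atoms]
Equation \eqref{eq:eq} with $u'=\Lambda\phi u$ reads
\begin{equation}\label{eq:tested}
\re\jp{\phi u,hu}+\int\phi\jp{u,(K+W)u}=-\re\jp{[\Lambda,\phi]u,Wu}.
\end{equation}
We claim that
\begin{equation}\label{eq:comm}
\begin{split}
&\|\phi^{-1/2}W^{1/2}[\Lambda,\phi]u\|^2\\
&\qquad\lesssim\delta^2\Big(\int\phi\jp{u,(K+W)u}+\cE_\phi(u)+\int\jp x^{-2}\phi\rho\Big).
\end{split}
\end{equation}
Given this, \eqref{eq:key} follows from Lemma \ref{onebodyD} and the Schwarz inequality.

By Lemma \ref{kernel}(a), the kernel of $[\Lambda,\phi]$ is $\lesssim\delta\phi(x)k(x,y)$, where $k:=\sum_tt^{-1}p_t$. So we must bound
$$
\phi(x)^{1/2}\int k(x,y)\,|W(x)^{1/2}u(y)|\,dy
$$
in $L^2$. If $|x|,|y|\ge1$, then $k\lesssim d^{-2}\jp d^{-n}$. Lemma \ref{repulsion}, applied to $u(y)-u(x)$, gives
$$
|W(x)^{\frac12}u(y)|\lesssim|W(x)^{\frac12}u(x)|+|K^{\frac12}u(x)|+|K^{\frac12}u(y)|+|u(x)-u(y)| .
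$$
The first three terms are handled by Young's inequality. For the last one we use
$$
\int\phi(x)|u(x+z)-u(x)|^2\,dx\lesssim\jp z^C\,\cE_\phi(u).
$$
For $|z|\le1$ this follows by averaging over an intermediate point in $B(x,1)\cap B(x+z,1)$. A longer $z$ is split into such steps.

If $|x|<1$ or $|y|<1$, then $\jp y\lesssim\jp d$, and therefore
$$
|W(x)^{1/2}u(y)|\lesssim\jp d\,(1+|x|^{-1/8})\,\jp y^{-1}|\sK^{1/2}u(y)| .
$$
Since $\Sigma+\frac18<\frac32$, the kernel $(1+|x|^{-1/8})p_t(x,y)$ defines an operator of norm $\lesssim t^{1/8}$. This proves \eqref{eq:comm}.

Now let $\phi=\chi^2=\Theta_R$ with $R$ large and fixed. By \eqref{eq:key}, \eqref{eq:tested} and \eqref{eq:comm}, we have $\re\jp{\phi u,hu}\lesssim\|\chi u\|^2$. Together with \eqref{eq:imsD}, Lemma \ref{kernel}(b) and \eqref{eq:key}, this gives
\begin{equation}\label{eq:localenergy}
\|(\sD+\sK)^{1/2}\chi u\|^2\le C\|\chi u\|^2 .
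\end{equation}
By \eqref{eq:pauli} and Lemma \ref{spectral}, $\|\chi u\|^2\le2\|\one(\sD\le2C)\chi\|_{\rm HS}^2\lesssim1$. This is \eqref{eq:unit}.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

We consider operators $\cG=G(D,\sK)$ with
\begin{equation}\label{eq:class}
|\partial_E^iG(E,s)|\lesssim_i(\jp E+s)^{-1}\jp E^{-i}\qquad\text{for all}\ i\ge0,\ s\ge1 .
\end{equation}
In view of \eqref{eq:mean}, Theorem \ref{main2} follows from the first bound below.

\begin{proposition}\label{pointwise}
Let $\epsilon:=gN^{1/2}$ be sufficiently small, depending only on $\nu$. Then
$$
|u(x_0)|\lesssim w(x_0)M(x_0),\qquad |(\cG Wu)(x_0)|\lesssim\epsilon\,w(x_0)M(x_0).
$$
\end{proposition}

\begin{proof}
\emph{Step 1.} For $0\le a\le1$, the function $s^aG(\cdot,s)$ is a symbol of order $a-1$, uniformly in $s$. Let $J_r(x):=1+(r/|x|)^{1/8}$. By Lemma \ref{kernel}(a) and the spectral theorem for $\sK$, the operator-valued kernel of $\cG$ satisfies, for $x\ne y$,
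\begin{equation}\label{eq:Gkernel}
\begin{split}
\|\cB(x)\cG(x,y)\cB(y)\|&\lesssim J_d(x)\,b(x,y)\,J_d(y),\\
\|\cG(x,y)\cB(y)\|+\|\cB(y)\cG(y,x)\|&\lesssim d^{1/2}\,b(x,y)\,J_d(y).
\end{split}
\end{equation}
For dyadic $r$ let $B_r:=B(x_0,r)$ and
$$
\Omega(r):=r^{3/2}(r+|x_0|)^{-\Sigma},\qquad a_r(f):=\Omega(r)^{-1}\|f\|_{L^2(B_r)}.
$$
Then $\int_{B_r}|x|^{-2\Sigma}J_r^2\lesssim\Omega(r)^2$. If $r'\ge4r$, $x\in B_r$ and $y\in B_{r'}\setminus B_{r'/2}$, then $d\sim r'$ and $d+|x|\sim d+|y|\sim r'+|x_0|$. Consequently,
$$
b(x,y)\lesssim\jp{r'}^{-n}\Omega(r')^{-2}|x|^{-\Sigma}|y|^{-\Sigma},\qquad J_d(x)\lesssim(r'/r)^{1/8}J_r(x).
$$
We apply the Schwarz inequality on each shell and obtain, for $r\le1$,
\begin{align}
a_r(\cB\cG\cB f)&\lesssim\sum_{r'>r}(r'/r)^{1/8}\jp{r'}^{-n}a_{r'}(f),\label{eq:m1}\\
a_r(\cB\cG f)&\lesssim\sum_{r'>r}(r'/r)^{1/8}(r')^{1/4}\jp{r'}^{-n}a_{r'}(f),\label{eq:m2}\\
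|(\cG\cB f)(x_0)|&\lesssim|x_0|^{-\Sigma}\sum_{r'}(r')^{1/2}\jp{r'}^{-n}a_{r'}(f).\label{eq:m3}
\end{align}
In \eqref{eq:m1} and \eqref{eq:m2}, the part of $f$ in $B_{2r}$ is estimated instead by $\|\cB\cG\cB\|\lesssim1$ and $\|\cB\cG\one_{B_{2r}}\|\lesssim r^{1/4}$. These bounds follow from \eqref{eq:Bbound} and Lemma \ref{hardy}.

\emph{Step 2.} Let $v:=\cB u$. By Lemma \ref{repulsion}, $Wu=\cB f$ with $|f|\lesssim\epsilon|v|$. The operator $\cG_0:=\vartheta(D)(D+\sK)^{-1}$ satisfies \eqref{eq:class}, and \eqref{eq:eq} says that
\begin{equation}\label{eq:fixed}
u=2\cG_0u-\cG_0\cB f .
\end{equation}
Put $M':=\jp{x_0}^\Sigma M(x_0)$. By \eqref{eq:localenergy} and \eqref{eq:Bbound},
\begin{equation}\label{eq:vloc}
\int\Theta_1|v|^2\lesssim M(x_0)^2 .
\end{equation}
Thus $a_r(v)\lesssim r^5M'$ for $r\ge1$. For $r<1$ let $A_r:=r^{1/8}a_r(v)$. Since $|u|\le|v|$, we infer from \eqref{eq:fixed}, \eqref{eq:m1} and \eqref{eq:m2} that
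$$
A_r\le CM'+C\sum_{r<r'<1}\big(\epsilon+(r')^{1/4}\big)A_{r'} .
$$
If $1+C\epsilon\le2^{1/8}$, the discrete Gronwall inequality gives $A_r\lesssim r^{-1/8}M'$. Thus $a_r(v)\lesssim r^{-1/4}M'$.

We now apply \eqref{eq:m3} to $f$ and to $\cB^{-1}u$. Since $|x_0|^{-\Sigma}M'\sim w(x_0)M(x_0)$, this gives the second assertion and, by \eqref{eq:fixed}, the first.
\end{proof}

\section{Asymptotics for Dirac atoms}\label{s:asymp}

\subsection{Adding and removing an electron}

Let $a=a(\psi)$ be the annihilation operator of $\psi\in\dom h$. For a normalized $\Psi$ in the form domain, put $\overline W:=g\,\rho_\Psi*|\cdot|^{-1}$. The canonical anticommutation relations give, in the sense of forms,
\begin{equation}\label{eq:car}
\begin{split}
&\jp{a^*\Psi,H_{N+1}a^*\Psi}-\jp{a\Psi,H_{N-1}a\Psi}\\
&\qquad-\re\jp{(aa^*-a^*a)\Psi,H_N\Psi}\le\jp{\psi,(h+\overline W)\psi}.
\end{split}
\end{equation}
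Indeed, the left side is the expectation of $\{a,[H,a^*]\}$. It equals the right side minus the nonnegative exchange term $g\iint\psi(x)^*\gamma(x,y)\psi(y)|x-y|^{-1}$.

Now let $\Psi$ be a ground state. We set
$$
\mu_-:=E_N-E_{N-1},\qquad \mu_+:=E_{N+1}-E_N,\qquad \xi:=a\Psi=\int\psi(y)^*u(y)\,dy .
$$
Then $\|\xi\|^2=\jp{\psi,\gamma\psi}$. The bound $K\ge-\mu_-$ and \eqref{eq:car} give
\begin{equation}\label{eq:addremove}
\begin{split}
-\mu_-\jp{\psi,\gamma\psi}&\le\jp{\xi,K\xi},\\
\mu_+\jp{\psi,(1-\gamma)\psi}&\le\jp{\psi,(h+\overline W)\psi}+\jp{\xi,K\xi}.
\end{split}
\end{equation}

We record three more facts. First, for one-particle operators $A\ge0$,
\begin{equation}\label{eq:palm}
a^*\dG(A)a\le\|\psi\|^2\dG(A).
\end{equation}
Second, let $f$ be a smooth spinor with $\beta f=f$, and put $f^\sharp:=f-\frac i2\bm\alpha\cdot\nabla f$. Then
\begin{equation}\label{eq:balance}
(D-1)f^\sharp=-\tfrac12\Delta f-\nu|x|^{-1}f^\sharp .
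\end{equation}
Third, use \eqref{eq:key} with $\phi=\sigma/(1+\tau\sigma)$, where $\sigma=(R^2+|x|^2)^{1/2}$ and $R$ is large, and let $\tau\to0$. This shows that
\begin{equation}\label{eq:moment}
\int\jp x\,|K^{1/2}u|^2\lesssim N .
\end{equation}

For $\nu<1$, existence of ground states is due to Matte and Stockmeyer \cite{MaSt}. We include a proof that covers $\nu=1$.

\begin{proposition}\label{exist}
Let $g^2N\le1$. Then $-CN^{-2/3}\le E_N-E_{N-1}\le0$. If $E_N<E_{N-1}$, then $E_N$ is an eigenvalue. This is the case when $N-1<Z$.
\end{proposition}

\begin{proof}
The lower bound follows from $\jp{H_N}\ge N^{-1}\Tr h\gamma+E_{N-1}$, which holds in every state.

Take a normalized radial $f\in C_c^\infty(\{1<|x|<2\})$ with $\beta f=f$. Let $f_R:=R^{-3/2}f(\cdot/R)$ and $\psi_R:=\Lambda f_R^\sharp$. By \eqref{eq:balance}, $\|\sD(\psi_R-f_R)\|=O(R^{-1})$. For an $(N-1)$-particle state of finite energy, Lemma \ref{hardy} gives $\overline W\le C_\Psi(1+|x|^{-1/4})$. By Newton's theorem, as $R\to\infty$,
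\begin{equation}\label{eq:zhislin}
\jp{\psi_R,(h+\overline W)\psi_R}\le\frac{g(N-1)-\nu}R\int\frac{|f|^2}{|x|}+O(R^{-3/2}).
\end{equation}
We apply \eqref{eq:car} to finite sums of Slater determinants, for which $a(\psi_R)\Psi\to0$ in the form norm. This gives $E_N\le E_{N-1}$.

Let $E_N<E_{N-1}$ and take a minimizing sequence. Along a subsequence, its reduced density matrices converge weakly-$*$ to those of a state $\Gamma_0\oplus\dots\oplus\Gamma_N$ on Fock space \cite{Le}. The operator $h_-$ is compact, while $h_+$ and the interaction are nonnegative. So $\sum_i\Tr H_i\Gamma_i\le E_N$. Hence $\Gamma_i=0$ for $i<N$, and $\Gamma_N$ is a mixture of ground states.

The last claim follows by induction on $N$. Apply \eqref{eq:addremove} to a ground state of $H_{N-1}$ and $\psi_R$. By \eqref{eq:moment}, $\jp{\xi,K\xi}\lesssim\int_{|x|>R}|K^{1/2}u|^2=o(R^{-1})$. So \eqref{eq:zhislin} gives $E_N<E_{N-1}$.
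\end{proof}

\subsection{Local limits}

In this subsection we consider any sequence of ground states with $Z\to\infty$ and $N/Z\to\lambda$. Let $L:=Z^{2/3}$. Then $gN^{1/3}+|\mu_\pm|\lesssim L^{-1}$ and $\epsilon=gN^{1/2}\to0$. We pass to subsequences without further mention.

We first replace the repulsion by a mean field. Let $\sigma_r$ be the uniform probability measure on the sphere of radius $r$. With $t:=L^{7/8}$ we set
$$
\varsigma_1:=|\cdot|^{-1}*\sigma_1*\sigma_1,\qquad \varsigma:=\varsigma_1*\sigma_t,\qquad U:=g\,\varsigma*\rho .
$$

\begin{lemma}\label{meanfield}
Let $|x_0|\lesssim L$ and $\ell=(1\vee|x_0|)^{1/2}$. Assume that $\psi\in\dom h$ satisfies
\begin{equation}\label{eq:local}
\int\jp{(y-x_0)/\ell}^{12}\,(1+|y|^{-1/4})\,|\psi(y)|^2\,dy\lesssim1 .
\end{equation}
Then, with $h':=h+U(x_0)$ and up to errors $o(\ell^{-2})$,
\begin{equation}\label{eq:kms}
\begin{gathered}
\im\jp{h'\psi,\gamma\psi}=0,\qquad \re\jp{(h'-\mu_-)\psi,\gamma\psi}\le0,\\
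\re\jp{(h'-\mu_+)\psi,(1-\gamma)\psi}\ge0 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:eq} with $u'=\psi\otimes\xi$ gives
$$
\jp{\xi,K\xi}=-\jp{h\psi,\gamma\psi}-\jp{\psi\otimes\xi,Wu}.
$$
By \eqref{eq:addremove} it therefore suffices to prove that, up to $o(\ell^{-2})$,
\begin{equation}\label{eq:mf}
\jp{\psi,\overline W\psi}=U(x_0)\|\psi\|^2,\qquad \jp{\psi\otimes\xi,Wu}=U(x_0)\|\xi\|^2 .
\end{equation}
Split $W=W_{\rm l}+W_{\rm s}$ with $W_{\rm l}(y):=g\,\dG(\varsigma(\cdot-y))$. By Newton's theorem, $0\le\varsigma\le|x|^{-1}$, with $\varsigma=|x|^{-1}$ for $|x|\ge t+2$. Also, $\varsigma\le t^{-1}$ and $|\nabla\varsigma|\le t^{-2}$.

\emph{Step 1.} By Theorem \ref{main2},
$$
0\le\overline W(y)-U(y)\lesssim g\,(t^{1/2}+|y|^{-1/4})\le o(L^{-1})(1+|y|^{-1/4}).
$$
By \eqref{eq:palm}, $\jp{\xi,W_{\rm s}(y)\xi}$ obeys the same bound. The Schwarz inequality with the weight $\Theta_\ell$, together with \eqref{eq:cell} and \eqref{eq:local}, gives
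$$
\jp{\psi\otimes\xi,W_{\rm s}u}=o(L^{-1/2}\ell^{-1})=o(\ell^{-2}).
$$
Both $U$ and $W_{\rm l}$ have Lipschitz constant $\lesssim t^{-2}$. So we may replace their argument by $x_0$, at the cost $O(\ell t^{-2})=o(L^{-1})$. This proves the first claim in \eqref{eq:mf}. For the second it remains to evaluate $\jp{\xi,W_{\rm l}(x_0)\xi}$.

\emph{Step 2.} Lieb's variational principle \cite{L2} states that $E_N$ is at most the Hartree--Fock energy of any $0\le\gamma\le1$ on $\gh$ with trace $N$. Applied to the density matrix of $\Psi$ itself, it shows that
$$
\Big\langle\Psi,\sum_{i\ne j}|x_i-x_j|^{-1}\Psi\Big\rangle\le\iint\frac{\rho(x)\rho(y)}{|x-y|}.
$$
Let $\mathfrak m:=\sum_j\delta_{x_j}-\rho$, and let $\mathbb E$ denote expectation with respect to $|\Psi|^2$. By the last inequality and Theorem \ref{main2},
$$
\mathbb E\iint\varsigma_1(x-y)\,d\mathfrak m(x)\,d\mathfrak m(y)\le N+\iint_{|x-y|\le2}\frac{\rho(x)\rho(y)}{|x-y|}\lesssim N .
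$$
Since $\varsigma_1$ is positive definite, the Schwarz inequality gives $\mathbb E\,(\varsigma*\mathfrak m)(x_0)^2\lesssim N/t$. Hence
$$
\|(W_{\rm l}(x_0)-U(x_0))\Psi\|\lesssim g(N/t)^{1/2}=o(L^{-1}).
$$
Since $\|[W_{\rm l}(x_0),a]\|\lesssim g/t$, the same holds with $\xi$ in place of $\Psi$.
\end{proof}

We use \eqref{eq:kms} through the following observation. Let $A$ be selfadjoint and $0\le\gamma_\infty\le1$. Suppose that \eqref{eq:kms} holds exactly on a core of $A$, with $A,\gamma_\infty,e_\pm$ in place of $h',\gamma,\mu_\pm$. By polarization, $\gamma_\infty$ commutes with $A$. The two inequalities then imply
\begin{equation}\label{eq:sea}
\one(A<e_+)\le\gamma_\infty\le\one(A\le e_-).
\end{equation}

To pass from weak to pointwise limits, fix a smooth $F_0$ that equals one on $(-\infty,2]$ and vanishes on $[3,\infty)$. Let $F:=\vartheta F_0$ and $\bar u:=\one(K\le\frac32)F(D)u$. By \eqref{eq:eq}, both $u-F(D)u$ and $u-\bar u$ are of the form $-\cG Wu$, with
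$$
G(E,s)=\vartheta(E)\frac{1-F_0(E)}{E+s-2}\quad\text{and}\quad G(E,s)=\vartheta(E)\frac{1-\one(s\le\frac52)F_0(E)}{E+s-2},
$$
respectively. These functions satisfy \eqref{eq:class}. So Proposition \ref{pointwise} gives
\begin{equation}\label{eq:cut}
|u-F(D)u|+|u-\bar u|\lesssim\epsilon\,w\,\jp x^{-3/4}.
\end{equation}

\begin{proposition}\label{near}
The operator $\gamma$ converges weakly to $P:=\one_{[0,1)}(D)$, and $\rho/\rho^H\to1$ uniformly on bounded sets.
\end{proposition}

\begin{proof}
Consider the vectors $F_1(D)f$, where $F_1\in C_c^\infty(-1,\infty)$ and $f\in L^2$ has compact support. They span a core of $h$. By Lemma \ref{kernel}(a) they satisfy \eqref{eq:local} with $x_0=0$. Since $U(0)$ and $\mu_\pm$ tend to zero, every weak limit of $\gamma$ satisfies \eqref{eq:sea} with $A=h$ and $e_\pm=0$.

Zero is not an eigenvalue of $h$. Indeed, for $m=E=1$ the lower component of a nontrivial solution of \eqref{eq:radial} is a nonzero Bessel function of $\sqrt{8\nu r}$, which is not square integrable. Thus $\gamma\to P$ weakly.

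Next, $|F(D)u(x)|^2=\sum_{i=1}^4\jp{\psi_{x,i},\gamma\psi_{x,i}}$, where the $\psi_{x,i}$ are the columns of the kernel $F(D)(\cdot,x)$. For bounded $x$ we have $\|\jp\cdot^2\psi_{x,i}\|\lesssim w(x)$. The operator $\one(|D|\le3)\jp\cdot^{-2}$ is compact by Lemma \ref{spectral}, so the vectors $\psi_{x,i}/w(x)$ form a precompact set. Since $F(D)P=P$, it follows that
$$
|F(D)u|^2=\rho^H+o(w^2)
$$
uniformly on bounded sets. It remains to use \eqref{eq:cut}. Note that $\rho^H\gtrsim w^2$ on bounded sets, because the ground state of $h$ has modulus $C|x|^{-\Sigma}e^{-\nu|x|}$.
\end{proof}

By Theorem \ref{main2} we may assume that $Z\rho(L\,\cdot)$ converges vaguely to a function $\varrho\lesssim|y|^{-3/2}$ with $\int\varrho\le\lambda$. Then $LU(L\,\cdot)\to\nu\varrho*|\cdot|^{-1}$ locally uniformly. We may also assume that $L\mu_\pm\to m_\pm\le0$. Put
$$
\Phi:=\nu\big(|y|^{-1}-\varrho*|y|^{-1}\big),\qquad e_\pm(y):=|y|(\Phi(y)+m_\pm),\qquad e_\pm(0):=\nu .
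$$

\begin{proposition}\label{middle}
If $|x_0|\to\infty$ and $x_0/L\to y\in\R^3$, then every limit point of $|x_0|^{3/2}\rho(x_0)$ lies in $[c_*e_+(y)_+^{3/2},\,c_*e_-(y)_+^{3/2}]$. Moreover, $|x|^{3/2}\rho^H(x)\to c_*\nu^{3/2}$ as $|x|\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1.} For $f\in C_c^\infty(\R^3:\C^4)$ let $f_\ell:=\ell^{-3/2}f((\cdot-x_0)/\ell)$. If $\beta f=\pm f$, then $\|(D\mp1)f_\ell\|\to0$. Hence $\|\Lambda f_\ell\|\to0$ for the lower sign, and $\|\Lambda f_\ell-f_\ell\|\to0$ for the upper sign.

Let $\beta f=f$ and $\psi:=\Lambda f_\ell^\sharp$. By Lemma \ref{kernel}(a), $\psi$ satisfies \eqref{eq:local}. By \eqref{eq:balance}, in $L^2$,
$$
\psi=f_\ell+o(1),\qquad \ell^2(h'-\mu_\pm)\psi=\big((-\tfrac12\Delta-e_\pm(y))f\big)_\ell+o(1).
$$
Define $\gamma_\infty$ on $L^2(\R^3:\ker(\beta-1))$ by $\jp{f,\gamma_\infty f}:=\lim\jp{f_\ell,\gamma f_\ell}$. By Lemma \ref{meanfield}, it satisfies \eqref{eq:sea} with $A=-\frac12\Delta$ and $e_\pm=e_\pm(y)$.

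\emph{Step 2.} We show that the functions $\tilde u(z):=\ell^{3/2}\bar u(x_0+\ell z)$ are equicontinuous on $|z|\le1$. By \eqref{eq:cut} they are bounded on $|z|\le2$. By \eqref{eq:eq},
$$
(D_0-1+K)\bar u=\nu|x|^{-1}\bar u-\one(K\le\tfrac32)F(D)Wu .
$$
By Lemma \ref{repulsion}, $|\sK^{-1/2}Wu|$ is $\lesssim L^{-1}|v|$ outside the unit ball and $\lesssim|x|^{-1/8}|v|$ inside. We use the kernel bound for $F(D)$, \eqref{eq:vloc} and \eqref{eq:mean}. They show that the right side is $O(\ell^{-7/2})$ on $B(x_0,2\ell)$. Applying $D_0+1-K$, we find
$$
(-\Delta+\varkappa^2)\tilde u=f_0+\operatorname{div}f_1\quad\text{on}\ |z|<2,\qquad \varkappa^2:=\ell^2K(2-K),
$$
with $f_0$ and $f_1$ uniformly bounded. On the range of $\one(K\le\frac32)$ we have $\varkappa^2\ge0$. The kernel $Y(z)=e^{-\varkappa|z|}/(4\pi|z|)$ satisfies $\|\nabla^iY(z)\|\lesssim|z|^{-1-i}$ for $i\le2$. We multiply $\tilde u$ by a cutoff function and invert with $Y$. This gives a uniform H\"older bound.

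\emph{Step 3.} Let $\phi_\tau\in C_c^\infty$ be an approximate identity of width $\tau$. By Step 2 and \eqref{eq:cut},
$$
\lim_{\tau\to0}\limsup_{Z\to\infty}\Big|\ell^{3/2}u(x_0)-\int(\phi_\tau)_\ell\,u\Big|=0 .
$$
By Step 1, the limit of $|\int(\phi_\tau)_\ell\,u|^2$ is bounded below and above by
$$
2\int\one\big(\tfrac12p^2<e_\pm(y)\big)\,|\hat\phi_\tau(p)|^2\,dp ,
$$
with the upper and lower sign, respectively. As $\tau\to0$, these numbers tend to $c_*e_\pm(y)_+^{3/2}$.

Finally, let $\psi_j$ be the orthonormal eigenfunctions of $h$, with eigenvalues $\lambda_j\in[-1,0)$. Put $u=\bar u:=(\psi_j)_j$, and let $K$ be multiplication by $-\lambda_j$. Then $|u|^2=\rho^H$, $\gamma=P$ and $(D-1+K)u=0$. Also, \eqref{eq:kms} holds exactly with $U=\mu_\pm=0$. So the three steps apply with $e_\pm=\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

Existence of ground states and convergence of $\gamma$ were shown in Propositions \ref{exist} and \ref{near}.

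\emph{Step 1: the chemical potential.} Proposition \ref{middle} and Fatou's lemma give
\begin{equation}\label{eq:subsuper}
c_*(\Phi+m_+)_+^{3/2}\le\varrho\le c_*(\Phi+m_-)_+^{3/2}.
\end{equation}
Define $\lambda_\pm$ by $m_\pm=\mu_{\lambda_\pm}$. The function $\Phi-\Phi_{\lambda_-}$ is continuous and vanishes at infinity. By \eqref{eq:TF} and \eqref{eq:subsuper}, it is superharmonic where it is negative. Hence $\Phi\ge\Phi_{\lambda_-}$. In the same way, $\Phi\le\Phi_{\lambda_+}$. Averaging over large spheres yields
$$
\lambda_+\le\int\varrho\le\lambda_- .
$$
In particular, $m_+\le\mu_\lambda$. We also have $m_-\ge\mu_\lambda$. This is trivial if $m_-=0$. If $m_-<0$, then \eqref{eq:moment} and $K\ge-\mu_-$ give $\int|x|\rho\lesssim NL$. So no mass escapes to infinity, and $\lambda=\int\varrho\le\lambda_-$.

These two bounds hold for every sequence of ground states with $N/Z\to\lambda$. Now let $N\le Z$. By Proposition \ref{exist}, $H_{N-1}$ has a ground state. The first bound, applied to it, gives $m_-\le\mu_\lambda$. If $m_+<0$, then $H_{N+1}$ has a ground state, and the second bound, applied to it, gives $m_+\ge\mu_\lambda$. This is trivial if $m_+=0$. Thus $m_+=m_-=\mu_\lambda$, and consequently $\Phi=\Phi_\lambda$ and $\varrho=\varrho_\lambda$.

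\emph{Step 2: the region $|x|\lesssim L$.} It suffices to check \eqref{eq:main3} along sequences $x_0=x_0(Z)$. For bounded $x_0$ we use Proposition \ref{near}. For $1\ll|x_0|\lesssim L$ we use Proposition \ref{middle}, where now $(e_\pm)_+=\nu S_\lambda$.

\emph{Step 3: the region $|x|\gg L$.} Let $|x_0|/L\to\infty$. By Proposition \ref{pointwise} and \eqref{eq:mean}, it suffices to show that $\int\Theta_\ell\rho\to0$. If $\lambda<1$, then $K\gtrsim L^{-1}\gg\ell^{-2}$, and this follows from \eqref{eq:cell}.

Let $\lambda=1$. Fix $R\ge1$ and take $\phi=\chi^2=\Theta_{R\ell}$. By \eqref{eq:cell} and \eqref{eq:fermi},
$$
\|\chi u\|^2+\ell^2\cE_1(\chi u)\le C_R .
$$
Let $r:=(L|x_0|)^{1/2}$ and $\mathcal N:=N^{-1}\dG(\one(|\cdot|>r))\le1$. Since $\int\varrho=1$, we have $\jp{\Psi,\mathcal N\Psi}\to0$. Split $\chi u$ at the frequency $A/(R\ell)$. For the low frequencies use \eqref{eq:palm} and the singular value decomposition of $\one(|p|\le A/(R\ell))\chi$. This gives
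$$
\|\mathcal N^{1/2}\chi u\|^2\lesssim A^3\jp{\Psi,\mathcal N\Psi}+C_RA^{-2}.
$$
Since $A$ is arbitrary, the left side tends to zero.

Now $W(x)\ge g(N-1-N\mathcal N)/(|x|+r)$, where $gN\to\nu$ and $r=o(|x_0|)$. We apply \eqref{eq:key} with $\delta=O(1/\ell)$. On $|x|\ge|x_0|/2$, the repulsion compensates the right side up to $o(\ell^{-2})$. The remaining region contributes at most $C_R\ell^{-4}$. Thus
$$
\cE_\phi(u)\lesssim(R\ell)^{-2}\|\chi u\|^2+o(\ell^{-2}),
$$
with a constant independent of $R$. For large $Z$, \eqref{eq:fermi} then gives $\|\chi u\|^2\lesssim1$ and $\cE_1(\chi u)\lesssim(R\ell)^{-2}$.

Finally, $\Theta_\ell\lesssim\jp{(x-x_0)/\ell}^{-2}\phi$. Applying Hardy's inequality to the frequencies $|p|\le1$ of $\chi u$, we obtain
$$
\int\Theta_\ell\rho\lesssim\ell^2\cE_1(\chi u)\lesssim R^{-2}.
$$
Since $R$ is arbitrary, the proof is complete.\qed

\begin{thebibliography}{99}

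\bibitem{BGJP} K. Bogdan, T. Grzywny, T. Jakubowski, D. Pilarczyk, \emph{Fractional Laplacian with Hardy potential}, Comm. Partial Differential Equations 44 (2019), 20--50.

\bibitem{BR} O. Bratteli, D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem{BEKT} R. Brunnhuber, J. Eckhardt, A. Kostenko, G. Teschl, \emph{Singular Weyl--Titchmarsh--Kodaira theory for one-dimensional Dirac operators}, Monatsh. Math. 174 (2014), 515--547.

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{ELS} M. J. Esteban, M. Lewin, \'E. S\'er\'e, \emph{Domains for Dirac--Coulomb min-max levels}, Rev. Mat. Iberoam. 35 (2019), 877--924.

\bibitem{FM} R. L. Frank, K. Merz, \emph{Sharp upper bounds for the density of relativistic atoms: Noninteracting case}, arXiv:2604.04010.

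\bibitem{FMS} R. L. Frank, K. Merz, H. Siedentop, \emph{The Scott conjecture for large Coulomb systems: a review}, Lett. Math. Phys. 113 (2023), 11.

\bibitem{FMSS} R. L. Frank, K. Merz, H. Siedentop, B. Simon, \emph{Proof of the strong Scott conjecture for Chandrasekhar atoms}, Pure Appl. Funct. Anal. 5 (2020), 1319--1356.

\bibitem{HS} M. Handrek, H. Siedentop, \emph{The ground state energy of heavy atoms: the leading correction}, Comm. Math. Phys. 339 (2015), 589--617.

\bibitem{HL} O. J. Heilmann, E. H. Lieb, \emph{Electron density near the nucleus of a large atom}, Phys. Rev. A 52 (1995), 3628--3643.

\bibitem{HO} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, \emph{``Schr\"odinger inequalities'' and asymptotic behavior of the electron density of atoms and molecules}, Phys. Rev. A 16 (1977), 1782--1785.

\bibitem{Ia} A. Iantchenko, \emph{The electron density in intermediate scales}, Comm. Math. Phys. 184 (1997), 367--385.

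\bibitem{ILS} A. Iantchenko, E. H. Lieb, H. Siedentop, \emph{Proof of a conjecture about atomic and molecular cores related to Scott's correction}, J. Reine Angew. Math. 472 (1996), 177--195.

\bibitem{Iv1} V. Ivrii, \emph{Upper estimates for electronic density in heavy atoms and molecules}, arXiv:1906.00611.

\bibitem{Iv2} V. Ivrii, \emph{Strong Scott conjecture}, arXiv:1908.05478.

\bibitem{Ka} T. Kato, \emph{Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups}, in: Topics in Functional Analysis, Academic Press, 1978, 185--195.

\bibitem{Le} M. Lewin, \emph{Geometric methods for nonlinear many-body quantum systems}, J. Funct. Anal. 260 (2011), 3535--3595.

\bibitem{L1} E. H. Lieb, \emph{Thomas--Fermi and related theories of atoms and molecules}, Rev. Mod. Phys. 53 (1981), 603--641.

\bibitem{L2} E. H. Lieb, \emph{Variational principle for many-fermion systems}, Phys. Rev. Lett. 46 (1981), 457--459.

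\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{LS} E. H. Lieb, B. Simon, \emph{The Thomas--Fermi theory of atoms, molecules and solids}, Adv. Math. 23 (1977), 22--116.

\bibitem{MaSt} O. Matte, E. Stockmeyer, \emph{Spectral theory of no-pair Hamiltonians}, Rev. Math. Phys. 22 (2010), 1--53.

\bibitem{MS1} K. Merz, H. Siedentop, \emph{The atomic density on the Thomas--Fermi length scale for the Chandrasekhar Hamiltonian}, Rep. Math. Phys. 83 (2019), 387--391.

\bibitem{MS2} K. Merz, H. Siedentop, \emph{Proof of the strong Scott conjecture for heavy atoms: the Furry picture}, Ann. H. Lebesgue 5 (2022), 611--642.

\bibitem{Si} H. Siedentop, \emph{An upper bound for the atomic ground state density at the nucleus}, Lett. Math. Phys. 32 (1994), 221--229.

\end{thebibliography}

\end{document}
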